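\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\iconf}[1]{\mathcal C^\infty(#1)}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\lval}{\underline{\mathrm{val}}}
\newcommand{\uval}{\overline{\mathrm{val}}}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\open}{\mathsf{open}}
\newcommand{\quit}{\mathsf{quit}}

\title{The Value of a Distributed Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic strategies on event structures, with or without parallel causes, allow two teams to randomise in a distributed game. We ask when such a game has a value. Every countable race-free game has a value for every bounded semicontinuous payoff. A locally finite race-free game has a value for every Borel winning condition if and only if it is bounded-concurrent. This is the probabilistic counterpart of the determinacy theorem of Gutierrez and Winskel. Martin's theorem on Blackwell games suggests that the same should hold for bounded Borel payoffs. It does not: we construct a locally finite, bounded-concurrent game with outcomes win, draw and lose that has no value. In that game, conflict between concurrent moves binds one team for ever to a choice which the other cannot see.
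\end{abstract}

\section{Introduction}

Two teams, Player and Opponent, play a game whose moves are the events of an event structure. Each chooses a probabilistic strategy, and Player is paid according to the configuration that results. The game \emph{has a value} if the most that Player can guarantee equals the least to which Opponent can hold Player. Without a value there is no agreed meaning to playing optimally.

A small game shows what is involved. Opponent has two moves, $1$ and $2$, and may make either, both or neither. Player has two conflicting moves, $1'$ and $2'$, and loses just when Opponent makes a single move $i$ and $i'$ is not made. A nondeterministic strategy wins by waiting for both $1$ and $2$ and letting the two replies race. A probabilistic strategy cannot do this. If it makes $i'$ with probability $p_i$ after $i$, then it does so with at least that probability after both moves, and so $p_1+p_2\le 1$. The value is $1/2$. No move is concealed, yet the game is matching pennies.

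For the nondeterministic strategies of~\cite{RW} there is a well-developed theory of determinacy. Well-founded race-free games are determined~\cite{CGW}, and there is a value theorem for payoffs~\cite{CW}. Gutierrez and Winskel proved Borel determinacy for games that are race-free and bounded-concurrent, and showed both conditions necessary~\cite{GW}. As the example shows, these results do not carry over to probability. Winskel introduced probabilistic strategies, together with payoff and imperfect information, in~\cite{Probstrats}. De Visme and Winskel extended them with parallel causes~\cite{dVW}, and noted that the resulting games include Blackwell games. Those have a value for every bounded Borel payoff, by Martin's theorem~\cite{Martin}. For probabilistic distributed games we know of no value theorem beyond simple special cases (see the notes~\cite{notes}).

We prove three results about countable race-free games. Each holds both for the strategies of~\cite{Probstrats} and for strategies with parallel causes.
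\begin{enumerate}
\item Every bounded semicontinuous payoff has a value, whatever the game (Theorem~\ref{thm:semi}).
\item Suppose neither team can make infinitely many moves, or choose among infinitely many, without the other moving. Then every Borel winning condition has a value if and only if the game is bounded-concurrent (Corollary~\ref{cor:iff}).
\item There is a bounded-concurrent game of this kind, with a payoff in $\{-1,0,1\}$, that has no value (Theorem~\ref{thm:novalue}).
\end{enumerate}
So Borel determinacy extends to distributed teams when there are two outcomes, and fails when there are three. Blackwell games show no such distinction.

The proof of the second result follows the method of Shmaya~\cite{Shmaya} for games with eventual perfect monitoring: let the players announce their randomisations, approximate the winning set by a compact set, and apply a minimax theorem. His theorem itself does not apply. It assumes perfect recall and that every choice is eventually revealed. A team does not have perfect recall, and it can be constrained for ever by choices that are never revealed. The third result exploits exactly this. It builds a commitment scheme inside an event structure, and uses it to play a game of incomplete information.

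\medskip\noindent
\emph{We work with a description of strategies as ``plans.'' Appendix~A proves that it matches the description by event structures.}

\section{Games and strategies}

\subsection{Games}

An event structure has a partial order $\le$ of causal dependency and a family of finite consistent sets, with the usual axioms~\cite{dVW}. Write $[a]$ for the finite set of events at or below $a$, put $[a)=[a]\setminus\{a\}$, and write $[X]$ for the down-closure of $X$. A \emph{configuration} is a down-closed set whose finite subsets are consistent. An event $a\notin x$ is \emph{enabled} at $x$ if $x\cup\{a\}$ is a configuration. Two events are \emph{concurrent} if they are consistent and incomparable.

A \emph{game} $A$ is a countable event structure whose events, or \emph{moves}, belong to Player ($+$) or Opponent ($-$). Write $x^+$ and $x^-$ for the moves of each polarity in $x$. Write $x\subseteq^+y$ or $x\subseteq^-y$ for an inclusion that adds moves of one polarity only. All games are assumed \emph{race-free}: if $x\subseteq^+x_1$ and $x\subseteq^-x_2$ then $x_1\cup x_2$ is a configuration.

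\begin{lemma}\label{lem:race}
Let $x$ and $y$ be configurations with $x^-\subseteq y$. If $a\in y^-$ and $[a)\subseteq x$, then $x\cup\{a\}$ is a configuration. The same holds with the polarities reversed.
\end{lemma}
\begin{proof}
Apply race-freeness to $x\cap y\subseteq^+x$ and $x\cap y\subseteq^-(x\cap y)\cup\{a\}$.
\end{proof}

The set $\iconf A$ of configurations is a closed subset of the product space $2^A$. We give it this compact topology, the Lawson topology. Its Borel sets are the same as those of the Scott topology. A \emph{payoff} is a bounded Borel function $f:\iconf A\to\mathbb R$. We identify a Borel \emph{winning condition} $W\subseteq\iconf A$ with its indicator function.

A game is \emph{finitely branching} if only finitely many moves are enabled at each finite configuration. It is \emph{locally finite} if each finite configuration has only finitely many extensions under $\subseteq^+$ and under $\subseteq^-$. This implies finite branching. Following~\cite{GW}, it is \emph{bounded-concurrent} if no configuration contains a move that is concurrent with infinitely many of its moves of the opposite polarity.

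\begin{lemma}\label{lem:konig}
A locally finite game is bounded-concurrent iff each move is concurrent with only finitely many moves.
\end{lemma}
\begin{proof}
``If'' is clear. Suppose $a$ is concurrent with infinitely many moves. Then infinitely many finite configurations extend $[a]$ by moves concurrent with $a$. By K\"onig's lemma we can add such moves to $[a]$ one at a time for ever. By local finiteness infinitely many of each polarity are added.
\end{proof}

\subsection{Probabilistic strategies}\label{sec:strats}

We recall the definitions of~\cite{dVW}. An \emph{edc} is an event structure with an equivalence relation under which no $[s]$ contains two distinct equivalent events. A configuration is \emph{unambiguous} if it contains no two distinct equivalent events. An \emph{edc strategy} in $A$ is a polarity-preserving function $\sig:S\to A$ from a countable edc with polarity. It takes configurations to configurations, its kernel is the equivalence of $S$, and it satisfies:
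\begin{itemize}
\item[] \emph{innocence:} if $s$ is immediately below $s'$, and $s$ is positive or $s'$ is negative, then $\sig s$ is immediately below $\sig s'$;
\item[] \emph{$\exists$-receptivity:} if $z$ is finite and unambiguous, every Opponent move enabled at $\sig z$ is the image of an event enabled at $z$;
\item[] \emph{$+$-consistency:} a finite down-closed set $X$ is consistent if $\sig X$ and $X^+$ are;
\item[] \emph{non-redundancy:} equivalent negative events $s,s'$ with $[s)=[s')$ are equal.
\end{itemize}
The strategy is \emph{prime} if all its configurations are unambiguous. The prime strategies are the concurrent strategies of~\cite{RW}.

For a function $v$ on finite configurations and $z\subseteq z_1,\dots,z_n$, the \emph{drop} is
\[
\Delta[z;z_1,\dots,z_n]=v(z)+\sum_I(-1)^{|I|}\,v\Bigl(\bigcup_{i\in I}z_i\Bigr),
\]
where $I$ ranges over the nonempty sets of indices for which the union is a configuration. A \emph{probabilistic} strategy is a strategy together with a function $v$ into $[0,1]$ such that $v(\emptyset)=1$, that $v(z)=v(z')$ when $z\subseteq^-z'$ (the condition \emph{lmc}), and that the drop is nonnegative when $z\subseteq^+z_1,\dots,z_n$. Probabilistic prime strategies are those of~\cite{Probstrats}. Strategies for Opponent are defined dually.

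Where there are parallel causes we depart from the letter of~\cite{dVW} in two places. Neither affects prime strategies. First, we ask for $\exists$-receptivity only at unambiguous configurations. At an ambiguous one it can demand an event that depends on two causes of one move, and no edc has such an event. Second, when two strategies interact we let a move be made once all the moves in the history of one of its causes have been made. This is how the pullback of equivalence families behaves in~\cite{dVW}. The pullback of edc's is stricter. If Opponent makes a move by two parallel causes, and makes $a$ after one and $a'$ after the other, then in that pullback a Player move which waits for $a$ and $a'$ is never made.

\section{Plans}

\subsection{Rules and responses}

A \emph{rule} for Player is a pair $(x,b)$ in which the \emph{premise} $x$ is a finite configuration, the \emph{conclusion} $b$ is a Player move enabled at $x$, and $x=[x^-]\cup[b)$. It says: make $b$ once the moves of $x$ have been made. The \emph{plain} rule for $b$ is $([b),b)$. For a set $d$ of rules, $d|y$ consists of those whose premise is included in $y$.

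A finite configuration \emph{obeys} $d$ if it has an enumeration, compatible with $\le$, in which each Player move is the conclusion of a rule of $d$ whose premise consists of earlier moves. A \emph{response} on a finite configuration $y$ is a set $d$ of rules with premises included in $y$ such that
\begin{quote}
if $x\subseteq y$ obeys $d$, then $x$ together with the conclusions of $d|x$ is a configuration.
\end{quote}
A response is \emph{prime} if no two of its rules have the same conclusion. Any subset of a response is a response. The responses on $y$, and the prime ones, are closed subsets of the compact space of all sets of rules.

A \emph{plan} for Player is a family $p=(p_y)$, indexed by the finite configurations, in which $p_y$ is a Borel probability measure on the responses on $y$. The family must be \emph{compatible}: if $x\subseteq y$ and $d$ has law $p_y$, then $d|x$ has law $p_x$. A plan is \emph{prime} if it is concentrated on prime responses. Rules, responses and plans for Opponent are dual. Compatibility is a no-signalling condition in the sense of Abramsky and Brandenburger~\cite{AB}. We do not assume that the $p_y$ come from a single random set of rules.

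A set of rules all of whose restrictions are responses gives a \emph{deterministic} plan. By Lemma~\ref{lem:race}, any set of rules for one team whose conclusions lie in a single configuration is such a set.

\subsection{Playing two plans}

A set of rules for both teams \emph{reaches} a finite configuration if the configuration has an enumeration in which every move is the conclusion of one of the rules, with premise consisting of earlier moves. If two sub-configurations of a configuration are reached, so is their union. We identify a pair of responses, one for each team, with its union. The result of a play will be a least fixed point, as in~\cite{AM}.

\begin{prop}\label{prop:play}
Let $p$ and $q$ be plans for Player and Opponent. There are a random configuration $Y$ and a random set $\Lambda$ of rules, with premises and conclusions in $Y$, such that $Y$ is the union of the configurations reached by $\Lambda$, and
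\begin{equation}\label{eq:play}
\Prob\bigl(y\subseteq Y\text{ and }\Lambda|y\in B\bigr)=(p_y\otimes q_y)(B)
\end{equation}
for every finite configuration $y$ and Borel set $B$ of pairs of responses on $y$ that reach $y$. These properties determine the law $P_{p,q}$ of $Y$.
\end{prop}
\begin{proof}
Fix a sequence $\alpha_0,\alpha_1,\dots$ listing every move infinitely often. We construct configurations $x_n$ with pairs of responses $(d_n,e_n)$ on them that reach them. Start from $x_0=\emptyset$ and a pair with law $p_\emptyset\otimes q_\emptyset$. Suppose $\alpha_n\notin x_n$ is the conclusion of a rule in $d_n\cup e_n$. Then $x_{n+1}=x_n\cup\{\alpha_n\}$ is a configuration, because $x_n$ obeys both responses. Extend $d_n$ and $e_n$ independently, using the conditional distributions of $p_{x_{n+1}}$ and $q_{x_{n+1}}$ given the restriction to $x_n$. Otherwise change nothing. Put $Y=\bigcup x_n$ and $\Lambda=\bigcup(d_n\cup e_n)$.

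Let $G_n(x)$ be the set of pairs on $x$ whose rules lead this procedure to $x$ in $n$ steps. By induction,
\begin{equation}\label{eq:steps}
\Prob\bigl(x_n=x\text{ and }(d_n,e_n)\in B\bigr)=(p_x\otimes q_x)\bigl(B\cap G_n(x)\bigr).
\end{equation}
Given $y$ and $B$ as in~\eqref{eq:play}, put
\[
u_n=\sum_x\,(p_{x\cup y}\otimes q_{x\cup y})\bigl(\text{the restriction to $x$ is in $G_n(x)$, and that to $y$ is in $B$}\bigr),
\]
summing over those $x$ for which $x\cup y$ is a configuration. Then $u_0=(p_y\otimes q_y)(B)$. A pair counted in the term for $x$ reaches $x\cup y$. So the configuration $x'$ that the procedure produces next is again compatible with $y$, and compatibility of the plans gives $u_{n+1}=u_n$. For large $n$, every enumeration of $y$ is a subsequence of $\alpha_0,\dots,\alpha_{n-1}$, so only terms with $y\subseteq x$ contribute. By~\eqref{eq:steps}, $u_n$ is then the probability that $y\subseteq x_n$ and $\Lambda|y\in B$. Letting $n\to\infty$ proves~\eqref{eq:play}.

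Finally, let $y=y_1\cup\dots\cup y_m$. By~\eqref{eq:play},
\begin{equation}\label{eq:reach}
\Prob(y_1,\dots,y_m\text{ are reached})=(p_y\otimes q_y)(y_1,\dots,y_m\text{ are reached})
\end{equation}
if $y$ is a configuration, and the probability is $0$ otherwise. By inclusion--exclusion these numbers determine the law of the family of reached configurations, and so that of $Y$.
\end{proof}

We shall use three consequences.
\begin{itemize}
\item[(a)] $P_{p,q}$ is affine in $p$ and in $q$, since~\eqref{eq:play} is.
\item[(b)] For finite $y$, $\Prob(Y=y)$ is the $(p_y\otimes q_y)$-probability that $y$ is reached and contains all conclusions.
\item[(c)] Let $p'$ and $q'$ be obtained from $p$ and $q$ by deleting all rules outside a fixed set $R$. Then the union $Y'\subseteq Y$ of the configurations reached by $\Lambda\cap R$ has law $P_{p',q'}$. Indeed $Y'$ and $(\Lambda\cap R)|Y'$ satisfy~\eqref{eq:play} for $p'$ and $q'$.
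\end{itemize}

\subsection{Values}

A probabilistic strategy $\sig:S\to A$ determines a plan, in which a positive event $s$ contributes the rule $(\sig[s),\sig s)$. We play strategies by playing their plans. The following is proved in Appendix~A.

\begin{theorem}\label{thm:rep}
Every probabilistic edc strategy determines a plan, which is prime if the strategy is. For two prime strategies, $P_{p,q}$ is the law of the result of their interaction as defined in~\cite{Probstrats}. Conversely, for every plan $p$ there is a probabilistic edc strategy, prime if $p$ is, whose plan yields the same law as $p$ against every plan of the other team.
\end{theorem}

Let $K$ be either the set of all plans for Player or the set of prime plans, and let $L$ be either of these sets for Opponent. Everything below holds for each choice. Both sets are convex, and compact in the product of the weak topologies. Writing $\Ex_{p,q}$ for expectation under $P_{p,q}$, define
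\[
\lval(f)=\sup_{p\in K}\inf_{q\in L}\Ex_{p,q}f,\qquad
\uval(f)=\inf_{q\in L}\sup_{p\in K}\Ex_{p,q}f .
\]
Always $\lval(f)\le\uval(f)$, and $f$ \emph{has a value} when they are equal. By Theorem~\ref{thm:rep} the two numbers are unchanged if we range over strategies instead of plans.

\section{Semicontinuous payoffs}

For finite games a value exists by von Neumann's theorem (compare~\cite{Gutoski} for no-signalling teams). In an infinite game the result of a play need not depend continuously on the plans, because a rule with a remote premise can cause an early move. We avoid this by first restricting one team to finitely many rules.

\begin{theorem}\label{thm:semi}
In any game, every upper semicontinuous payoff has a value, and Player has an optimal plan. Dually, every lower semicontinuous payoff has a value, and Opponent has an optimal plan.
\end{theorem}
\begin{proof}
Let $f$ be upper semicontinuous. Call $q\in L$ \emph{finite} if there is a finite down-closed set $F$ of moves that contains the premises and conclusions of all its rules. The finite plans form a convex set $L_0$.

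Fix such $q$ and $F$, and let $F'\supseteq F$ be finite and down-closed. If $y$ is reached in a play against $q$, then so is $y\cap F'$. For all Opponent moves of $y$ lie in $F$, so a Player rule $(x,b)$ that is used for some $b\in F'$ has $x=[x^-]\cup[b)\subseteq F'$. Hence the law of $Y\cap F'$ is determined, by inclusion--exclusion, by the finitely many numbers~\eqref{eq:reach} with $y\subseteq F'$. Each is the probability of an event involving finitely many rules, and so is continuous in $p$. Now $f$ is a decreasing limit of functions that depend on finitely many moves. So $\Ex_{p,q}f$ is upper semicontinuous in $p$.

Fan's minimax theorem~\cite{Fan} applies to a function on a product of two convex sets that is affine in each argument and upper semicontinuous on the first set, which is compact. It gives $p\in K$ with
\[
\inf_{q\in L_0}\Ex_{p,q}f=\inf_{q\in L_0}\max_{p'\in K}\Ex_{p',q}f\ \ge\ \uval(f).
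\]
Let $q\in L$ be arbitrary. Take finite down-closed sets $F_n$ increasing to $A$, and let $q_n\in L_0$ keep only the rules of $q$ that lie within $F_n$. By (c), the results $Y_n$ of playing $p$ against $q_n$ can be realised as sub-configurations of the result $Y$ against $q$. They increase to $Y$, so $f(Y)\ge\limsup f(Y_n)$. By Fatou's lemma, $\Ex_{p,q}f\ge\limsup\Ex_{p,q_n}f\ge\uval(f)$.
\end{proof}

\section{Borel determinacy}

\begin{theorem}\label{thm:borel}
Let $A$ be a finitely branching game in which each move is concurrent with only finitely many moves. Then every Borel winning condition on $A$ has a value.
\end{theorem}

We rely on the following form of Martin's theorem~\cite{Martin,MS}, as stated in the appendix of~\cite{Shmaya}.

\begin{theorem}[Martin]\label{thm:martin}
Consider an infinite game of perfect information on a finitely branching tree, played by two players and chance. Suppose one of the players aims to produce a branch in a Borel set $V$. Then the game has a value $\gamma$. For every $\eps>0$ there is a compact $C\subseteq V$ such that the game in which that player aims for $C$ has value greater than $\gamma-\eps$.
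\end{theorem}

If $A$ is finite, Theorem~\ref{thm:borel} follows from Theorem~\ref{thm:semi}. So assume $A$ is infinite and satisfies the hypotheses, and list its moves as $a_1,a_2,\dots$.

\subsection{Views}

A team sees that moves have been made, but never that a move will not be made, unless the move has been ruled out by conflict. Say $a$ is \emph{decided} at $x$ if either $a\in x$ or $x\cup[a]$ is not a configuration. The \emph{level} $\ell(x)\le\infty$ is the number of initial moves of the list that are decided at $x$. Level is monotone in $x$.

If $a$ is undecided at $x$, every move of $x$ is below $a$ or concurrent with $a$. So there are only finitely many configurations of level less than $n$, and they are finite.

For $n\ge1$, the $n$th \emph{view} of a configuration $x$ is
\[
t_n(x)=\begin{cases}(\mathsf{go},\,x\cap\{a_1,\dots,a_n\})&\text{if }\ell(x)\ge n,\\ (\mathsf{stop},\,x)&\text{otherwise.}\end{cases}
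\]
There are finitely many $n$th views. The view $t_n(x)$ determines both $x\cap\{a_1,\dots,a_n\}$ and the earlier views. Moreover
\begin{equation}\label{eq:mono}
x\subseteq y\text{ and }n\le\ell(x)\quad\Longrightarrow\quad t_n(x)=t_n(y).
\end{equation}

\begin{lemma}\label{lem:local}
The probability under $P_{p,q}$ that $t_n(Y)=t$ depends only on the measures $p_x$ and $q_x$ for which $\ell(x)<n$ and $x$ is included in some configuration with $n$th view $t$.
\end{lemma}
\begin{proof}
For a $\mathsf{stop}$ view this is (b). For a $\mathsf{go}$ view, use the procedure in the proof of Proposition~\ref{prop:play}. By~\eqref{eq:mono}, the event is the disjoint union of the events that the procedure begins $x_0,\dots,x_{m+1}$, where $\ell(x_m)<n\le\ell(x_{m+1})$ and $t_n(x_{m+1})=t$. The pair $(d_m,e_m)$ determines $x_0,\dots,x_{m+1}$. So by~\eqref{eq:steps} the probability of each such event depends only on $p_{x_m}$ and $q_{x_m}$.
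\end{proof}

\subsection{Announcements}

Let $X_n$ be the set of configurations that have level less than $n$ or are included in $\{a_1,\dots,a_n\}$. The sets $X_n$ are finite, closed under sub-configurations and increasing, and they exhaust the finite configurations. An \emph{announcement} at stage $n$ is the restriction $(p_x)_{x\in X_n}$ of a plan. By finite branching there are finitely many responses on each $x$. So Player's announcements at stage $n$ form a compact convex set $K_n$ of finite dimension.

\begin{lemma}\label{lem:net}
Let $0<\eps<1$. There is a finitely branching tree whose nodes at depth $n$ lie in $K_n$, each extending its parent, with the following property. For every $p\in K$ there are $p'\in K$ and $\lambda\ge1-\eps$ such that the restrictions of $\lambda p+(1-\lambda)p'$ form a branch of the tree. The same holds for $L$.
\end{lemma}
\begin{proof}
Let $Q$ be a nonempty compact convex set of finite dimension, with relative interior $Q^\circ$, and let $0<\delta<1$. For $\nu\in Q$ the set $\{\xi\in Q\mid \nu\in(1-\delta)\xi+\delta Q^\circ\}$ is open in $Q$, and these sets cover $Q$. So there is a finite set $N(Q,\delta)\subseteq Q$ that meets $(1-\delta)\xi+\delta Q$ for every $\xi\in Q$.

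Put $\delta_n=\eps2^{-n}$. The root is the empty announcement. The children of a node at depth $n-1$ are the elements of $N(Q,\delta_n)$, where $Q$ is the set of its extensions in $K_n$. Given $p$, put $p^0=p$. Having defined $p^{n-1}$, choose a plan $r^n$ with the same announcement at stage $n-1$ such that $p^n=(1-\delta_n)p^{n-1}+\delta_nr^n$ restricts to a child of that announcement. Each coordinate of $p^n$ is eventually constant. By compactness of $K$ the limit has the form $\lambda p+(1-\lambda)p'$, with $\lambda=\prod(1-\delta_n)\ge1-\eps$.
\end{proof}

\subsection{The public game}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Let $W$ be Borel and $0<\eps<1$. Fix trees for the two teams as in Lemma~\ref{lem:net}. We define a game $\Gamma$ of perfect information.

At stage $n\ge1$, Player and then Opponent each choose a child of their previous announcement. For an $n$th view $t$, let $\phi_n(t)$ be the probability that $t_n(Y)=t$ under plans extending the two announcements. This is well defined by Lemma~\ref{lem:local}. Chance then chooses a view $t_n$ refining its previous choice $t_{n-1}$, with probability $\phi_n(t_n)/\phi_{n-1}(t_{n-1})$. Here $\phi_0=1$, and the choice is arbitrary if the denominator vanishes. These probabilities sum to one because announcements extend each other.

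The views in a play of $\Gamma$ determine a configuration. This gives a continuous map $\eta$ from plays to $\iconf A$. Player aims for $\eta^{-1}W$. By Theorem~\ref{thm:martin}, $\Gamma$ has a value $\gamma$, and there is a compact $C\subseteq\eta^{-1}W$ whose value exceeds $\gamma-\eps$. Put $W_0=\eta C$, a compact subset of $W$. We claim that
\begin{equation}\label{eq:claim}
\uval(W_0)\ge\gamma-2\eps .
\end{equation}

Let $q\in L$, and let $\tilde q=\lambda q+(1-\lambda)q'$ be given by Lemma~\ref{lem:net}. Announcing the restrictions of $\tilde q$, whatever happens, is a pure strategy for Opponent in $\Gamma$. Against it Player has a pure strategy that produces a play in $C$ with probability greater than $\gamma-\eps$. This strategy amounts to announcements $\xi_n(t_1,\dots,t_{n-1})$, each extending the one before. We paste them into a plan.

For a finite configuration $x$, let $n(x)$ be least such that $x\in X_{n(x)}$. Then $n(x)-1\le\ell(x)$. Define $p_x$ to be the component at $x$ of
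\[
\xi_{n(x)}\bigl(t_1(x),\dots,t_{n(x)-1}(x)\bigr).
\]
If $x\subseteq y$, with $y$ any configuration, then by~\eqref{eq:mono} the first $n(x)-1$ views of $x$ and $y$ agree. Therefore
\begin{equation}\label{eq:paste}
\text{if $x\subseteq y$ and $x\in X_n$, then $p_x$ is the component at $x$ of }\xi_n\bigl(t_1(y),\dots,t_{n-1}(y)\bigr).
\end{equation}
Taking $y$ finite and $n=n(y)$ shows that $p_x$ and $p_y$ are components of a single announcement. So they are compatible, and $p\in K$.

By~\eqref{eq:paste} and Lemma~\ref{lem:local}, the probability under $P_{p,\tilde q}$ that the first $n$ views are $t_1,\dots,t_n$ is the number $\phi_n(t_n)$ computed from $\xi_n(t_1,\dots,t_{n-1})$ and $\tilde q$. This is also their probability in $\Gamma$, since the product of the moves of chance telescopes. So the views have the same law in both games, and $P_{p,\tilde q}(W_0)>\gamma-\eps$. By (a), $P_{p,q}(W_0)>\gamma-2\eps$. This proves~\eqref{eq:claim}.

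The indicator of $W_0$ is upper semicontinuous, so Theorem~\ref{thm:semi} gives
\[
\lval(W)\ge\lval(W_0)=\uval(W_0)\ge\gamma-2\eps .
\]
The same argument for Opponent and the complement of $W$, in the same game $\Gamma$, gives $\uval(W)\le\gamma+2\eps$. Since $\eps$ was arbitrary, $W$ has a value.
\end{proof}

\subsection{The hypotheses are needed}

Bounded concurrency is necessary here, as it is for nondeterministic strategies~\cite{GW}. The next proposition makes no finiteness assumption.

\begin{prop}\label{prop:nec}
If $A$ is not bounded-concurrent, some Borel winning condition on $A$ has no value.
\end{prop}
\begin{proof}
By duality, assume that a Player move $b$ in a configuration $y$ is concurrent with infinitely many Opponent moves of $y$. Put $z=\{a\in y\mid b\not\le a\}$. Then $z$ and $z\cup\{b\}$ are configurations, and $z^-$ is infinite; enumerate it. Let $x\in W$ iff either $x^-\not\subseteq z$, or
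\[
x\subseteq z\cup\{b\},\quad\text{no move of $z^+$ is enabled at $x$,}\quad\text{and}\quad(b\in x\iff z\subseteq x).
\]

Fix $q$. Let $p^n$ consist of the plain rules for $z^+$, and a rule for $b$ that waits for the first $n$ moves of $z^-$. Let $Y$ be the result, and let $Y'\subseteq Y$ be the result when the rule for $b$ is deleted. The law of $Y'$ does not depend on $n$. If $Y'\not\subseteq z$ or $Y'=z$, then $Y\in W$. Otherwise $Y'$ omits a move of $z^-$. If it omits one of the first $n$, then $Y=Y'\in W$. Hence $P_{p^n,q}(W)\to1$, and $\uval(W)=1$.

Now fix $p$. Let $q$ consist of the plain rules for $z^-$, and $q^n$ of the first $n$ of them. By (c) the results $Y_n$ against $q^n$ increase to the result $Y$ against $q$. If $Y\in W$ then no move of $z$ is enabled at $Y$, so $Y=z\cup\{b\}$. For large $n$ we then have $b\in Y_n$ and $z\not\subseteq Y_n$, so $Y_n\notin W$. Hence $P_{p,q}(W)+\limsup P_{p,q^n}(W)\le1$, and $\lval(W)\le1/2$.
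\end{proof}

Lemma~\ref{lem:konig}, Theorem~\ref{thm:borel} and Proposition~\ref{prop:nec} give the characterisation.

\begin{corollary}\label{cor:iff}
A locally finite game has a value for every Borel winning condition iff it is bounded-concurrent.
\end{corollary}

Some finiteness assumption is needed as well.

\begin{example}\label{ex:branch}
Take Opponent moves $a_0,a_1,\dots$ and Player moves $b_1,b_2,\dots$ and $c_1,c_2,\dots$, with no causal dependencies. The $a_m$ with $m\ge1$ are in mutual conflict, as are the $b_m$, and as are the $c_n$. In addition $b_m$ conflicts with $c_n$ when $n\le m$. Configurations have at most four moves. Player loses when Opponent's only move is $a_0$ and no $c_n$ is made, or when it is $a_m$ with $m\ge1$ and $b_m$ is not made.

Against a fixed $q$, Player can reply to $a_0$ with $c_N$, and to $a_m$ with $b_m$ for $1\le m<N$. This loses only if Opponent, left alone, would make just one move $a_m$ with $m\ge N$. So the upper value is $1$. Against a fixed $p$, consider the responses on $\{a_0,a_m\}$. One that wins against both $a_0$ alone and $a_m$ alone must reply to $a_0$ with some $c_n$ where $n>m$. The probability of this tends to $0$ as $m$ grows. So the lower value is at most $1/2$.
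\end{example}

\section{A game with no value}

\begin{theorem}\label{thm:novalue}
There is a locally finite, bounded-concurrent game with a payoff $f$ into $\{-1,0,1\}$ such that
\[
\lval(f)\le-\tfrac29<-\tfrac4{27}\le\uval(f).
\]
\end{theorem}

Here is the game we wish to simulate. Chance picks a type, known only to Opponent, which is good for Player with probability $1/3$. At any time Player may open, receiving $1$ if the type is good and $-1$ if it is bad. When the type is bad Opponent may at any time quit, for an expected payoff of $-1/3$. If neither happens the payoff is $0$. Each side wants to outwait the other, and there is no value. This kind of failure is familiar from games of incomplete information~\cite{Sorin,RV}.

We have no chance moves and no hidden moves, and by bounded concurrency no move can be held in reserve for ever. Instead Opponent will choose a secret, and renew a commitment to it in every round. The idea of sustaining a commitment through separated agents comes from relativistic bit commitment~\cite{Kent,CCL}; see~\cite{FF} for no-signalling adversaries. The secret is split as in Shamir's scheme~\cite{Shamir}, so that one share reveals nothing and two determine it.

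\subsection{The game}

Put $k_n=3^{n+3}$ for $n\ge0$, so that $\sum 1/k_n=1/18$. The empty sequence is the \emph{position} of round $0$. At a position $h$ of round $n$, Player's \emph{questions} are the \emph{probes} $i\in\mathbb Z/k_n$ and, if $n\ge1$, the question $\open$. Opponent's \emph{answers} are:
\begin{itemize}
\item to a probe, a \emph{share} $j\in\mathbb Z/k_n$ or, if $n\ge1$, one of $\quit_0,\quit_1,\quit_2$;
\item to $\open$, an element of $\{0,1,2\}$.
\end{itemize}
Extending $h$ by a probe and a share gives a position of round $n+1$. Other answers have no continuation. The moves of the game are the nonempty sequences so formed, ordered by prefix. We identify a sequence with the chain of its nonempty prefixes. The \emph{coin} $c\in\{0,1,2\}$ of a nonempty sequence is its first probe modulo $3$.

A finite set of moves is consistent when its down-closure satisfies the following.
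\begin{itemize}
\item[(Q)] If it contains questions of rounds $m$ and $n\ge m+2$, the first is a prefix of the second.
\item[(A1)] No question has two answers. If some probe at a position is answered by $\quit_\beta$, then every answered probe at that position is answered by $\quit_\beta$.
\item[(A2)] There are a \emph{secret} $\theta\in\{0,1,2\}$ and numbers $r_h$ such that each share answering a probe $i$ at $h$ equals $r_h+\theta i$ modulo $k_n$, each answer to $\open$ equals $\theta$, and each $\quit$ has coin different from $\theta$.
\end{itemize}
Since $k_n$ is odd, shares for two different probes at one position determine $\theta$.

Condition (Q) concerns only Player's moves and (A1), (A2) only Opponent's, so the game is race-free. It is locally finite, because questions and answers alternate and each move has finitely many successors. By (Q) and (A1), concurrent moves lie in equal or adjacent rounds. So the game is bounded-concurrent.

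A configuration that is not a chain contains two questions at one position. Its payoff is $-1$. The payoff of a chain is as follows.
\begin{center}
\begin{tabular}{ll}
a position (Player fails to ask) & $-1$\\
ending in a question (Opponent fails to answer) & $1$\\
ending in the answer $\theta$ to $\open$ & $1$ if $\theta=c$, otherwise $-1$\\
ending in $\quit_\beta$, answering a probe $i$ & $-1$ if $i\equiv\beta\pmod3$, otherwise $0$\\
infinite & $0$
\end{tabular}
\end{center}
So Player never profits from asking two questions at one position. But the game allows it, and this possibility is what binds Opponent.

\subsection{The secret is hidden}

\begin{lemma}
$\lval(f)\le-2/9$.
\end{lemma}
\begin{proof}
Fix $p$ and $N\ge1$. Opponent chooses $\theta$, $\beta$ and all the $r_h$ independently and uniformly. Using plain rules, Opponent answers each probe $i$ at $h$ by $r_h+\theta i$, and $\open$ by $\theta$. The exception is at positions of round $N$ with $c\ne\theta$, where every probe is answered by $\quit_\beta$. These answers satisfy (A1) and (A2), so this is a prime plan. By (a) we may condition on $\theta$ and $\beta$.

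Let $y$ be a chain ending in a question of round $n$. Let $E_y$ be the event that $y$ is reached and contains the conclusions of all Player's rules in $\Lambda|y$. Put
\[
\mu(y)=p_y\bigl(y\text{ obeys }d\text{ and contains all conclusions of }d\bigr)\prod_{m<n}\frac1{k_m}.
\]
By~\eqref{eq:play}, the probability of $E_y$ given $\theta$ and $\beta$ is $\mu(y)$ if $n\le N$ or $\theta=c$, and is $0$ otherwise.

If $Y$ is a chain, then $E_y$ holds for each of its prefixes $y$ that ends in a question. If neither of $y,y'$ is a prefix of the other, then $E_y$ and $E_{y'}$ are disjoint. For the first move of $y'$ outside $y$ would be either a question, contradicting $E_y$, or a second answer to a question of $y$.

Let $s_n$ be the sum of $\mu(y)$ over the chains ending in $\open$ in a round at most $n$. Let $t$ be the sum over those ending in a probe of round $N$. The events counted in $s_N$ and $t$ are disjoint, so $s_N+t\le1$. In particular $s_n$ increases to a finite limit $s$. We bound the contributions to the expected payoff.
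\begin{itemize}
\item If none of these events occurs, then $Y$ is not a chain or is a position, because Opponent always answers. This contributes $-(1-s_N-t)$.
\item The events counted in $s_N$ contribute at most $s_N(\frac13-\frac23)$.
\item The events counted in $t$, with $\theta\ne c$, lead to a $\quit$. They contribute at most $-\frac23\cdot\frac13\,t$.
\item The events counted in $t$, with $\theta=c$, give a positive payoff only if Player opens after round $N$. They contribute at most $(s-s_N)/3$.
\end{itemize}
The total is at most $-\frac29+(s-s_N)/3$. Let $N\to\infty$.
\end{proof}

\subsection{The secret is binding}

\begin{lemma}
$\uval(f)\ge-4/27$.
\end{lemma}
\begin{proof}
Fix any plan $q$ for Opponent. For a position $h$, let $h^*$ be the configuration consisting of $h$ and all the questions at $h$. Let $e$ be a response on $h^*$. Its \emph{table} at $h$ is the set of answers at $h$ whose plain rules belong to $e$. If $h$ obeys $e$ then so does $h^*$, and so the table satisfies (A1) and (A2). Say a secret \emph{fits} the table if it can serve in (A2).

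For $h$ of round at least $1$, say $h$ is \emph{bad} if it obeys $e$ and its coin does not fit its table. Say it is \emph{quitting} if it obeys $e$ and its table contains a $\quit$. A quitting position is bad. Let $w(h)$, $m(h)$ and $o(h)$ be the probabilities, under $q_{h^*}$, that $h$ obeys $e$, is bad, and is quitting.

Let $h'$ extend a position $h$ of round $n$ by a probe $i$ and a share $j$. By (Q), $h^*\cup h'^*$ is a configuration. Take a response on it for which $h'$ is bad. The whole configuration obeys the response, so some secret $\theta$ fits both tables, and $\theta$ differs from the coin of $h'$. The table at $h$ contains the share $j$ for $i$, so it contains no $\quit$. Either this is its only share, or $\theta$ is the only secret that fits it. In the second case, $h$ is bad if $n\ge1$, and $i\not\equiv\theta\pmod3$ if $n=0$.

These conclusions concern only the restriction of the response to $h^*$, which has law $q_{h^*}$ whatever $h'$ is. A table contains at most $k_n$ shares. Summing over the successors $h'$ of $h$ therefore gives
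\[
\sum_{h'}m(h')\le\begin{cases}k_n\bigl(m(h)-o(h)\bigr)+w(h)&\text{if }n\ge1,\\[2pt] \frac23k_0+1&\text{if }n=0.\end{cases}
\]

Let $p^\infty$ be the plan that asks one probe at each position, chosen independently and uniformly, using plain rules. Let $p^N$ do the same except that it asks $\open$ in round $N\ge1$. These are prime plans, and under them $Y$ is always a chain and never a position. Put $\pi_n=\prod_{l<n}1/k_l$, and define
\[
M_n=\pi_n\sum_h m(h),\qquad O_n=\pi_n\sum_h o(h),\qquad u_N=\sum_{1\le n<N}O_n ,
\]
where $h$ ranges over round $n$. By~\eqref{eq:play}, $\pi_n\sum_hw(h)$ is the probability of getting to round $n$ under $p^\infty$, so it is at most $1$. Hence $M_1\le\frac23+1/k_0$ and $M_{n+1}\le M_n-O_n+1/k_n$. It follows that
\begin{equation}\label{eq:bind}
M_N+u_N\le\tfrac23+\tfrac1{18}=\tfrac{13}{18}.
\end{equation}
Let $u=\lim u_N$.

In a round $n$ in which Player probes, the play ends in a $\quit$ with probability at most $O_n$. It ends in a $\quit$ of payoff $-1$ with probability at most $O_n/3$, because all the $\quit$s in a table have the same index. Under $p^N$, the question $\open$ receives an answer other than the coin with probability at most $M_N$. All other results have payoff at least $0$ under $p^\infty$, and payoff $1$ under $p^N$. So, using~\eqref{eq:bind},
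\[
\Ex_{p^\infty,q}f\ge-\tfrac13u,\qquad
\Ex_{p^N,q}f\ge1-\tfrac43u_N-2M_N\ge-\tfrac49+\tfrac23u_N .
\]
Averaging with weights $\frac23$ and $\frac13$, and letting $N\to\infty$, gives $\sup_p\Ex_{p,q}f\ge-\frac4{27}$.
\end{proof}

This proves Theorem~\ref{thm:novalue}. By Theorem~\ref{thm:borel}, three is the least number of outcomes for such an example.

\section{Special cases and extensions}

The plans constructed in Section~6 are mixtures of deterministic prime plans, while the bounds hold against all plans. So Theorem~\ref{thm:novalue} remains true for any classes of strategies between these two. It does not depend on parallel causes or on non-classical correlations.

The proofs of Theorems~\ref{thm:semi} and~\ref{thm:borel} are unchanged if each team is confined to a given set of permitted rules. This covers the games of imperfect information of~\cite{Probstrats}, where a rule is permitted when the access level of each move in its premise is at most that of its conclusion. Blackwell games with finite action sets are of this form and satisfy the hypotheses of Theorem~\ref{thm:borel}. So that theorem contains their determinacy for Borel winning sets, though its proof relies on Martin's.

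One gap remains in the characterisation. A finitely branching game may allow one team an infinite run of moves on its own, concurrent with another of its own moves. Such a game can be bounded-concurrent without satisfying the hypotheses of Theorem~\ref{thm:borel}. We do not know whether all its Borel winning conditions must have a value.

\appendix
\section{Strategies and plans}

We prove Theorem~\ref{thm:rep}, using two facts about drops from~\cite{Probstrats}. First, suppose $v$ is a function into $[0,1]$ on the finite configurations of a countable event structure, with $v(\emptyset)=1$ and all drops nonnegative. Then there is a random configuration $Z$, unique in law, with $\Prob(z\subseteq Z)=v(z)$. Second, it suffices to check the drops in which each $z_i$ adds one event to $z$, and likewise for drops along $\subseteq^+$. This follows by induction on $\prod|z_i\setminus z|$ from the identity
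\[
\Delta[z;z_1,\dots,z_{n-1},z_n']=\Delta[z;z_1,\dots,z_n]+\Delta[z_n;z_1\cup z_n,\dots,z_{n-1}\cup z_n,z_n'],
\]
where $z\subseteq z_n\subseteq z_n'$ and unions that are not configurations are omitted.

\subsection*{From strategies to plans}

Let $\sig:S\to A$ with $v$ be a probabilistic edc strategy, and let $s$ be a positive event. Then $(\sig[s),\sig s)$ is a rule. Indeed $\sig s\notin\sig[s)$ because $S$ is an edc, and by innocence any maximal Player move of $\sig[s)$ lies below $\sig s$.

For a finite configuration $y$, let $S_y$ be the event structure of positive events $s$ with $\sig[s)\subseteq y$, with order and consistency inherited from $S$. For a finite configuration $g$ of $S_y$ put $v_y(g)=v([g])$. Suppose $s_1,\dots,s_n$ are enabled at $g$, and put $z=[g]\cup\bigcup_i[s_i)$. The set $z$ adds to $[g]$ only negative events, with images in $y$. By Lemma~\ref{lem:race} and $+$-consistency it is a configuration. In the same way, $z\cup\{s_i\mid i\in I\}$ is a configuration exactly when $g\cup\{s_i\mid i\in I\}$ is, and by lmc they have the same valuation. So this drop of $v_y$ equals a drop of $v$ along $\subseteq^+$, and is nonnegative.

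Hence there is a random configuration $Z_y$ of $S_y$ with $\Prob(g\subseteq Z_y)=v([g])$. Let $p_y$ be the law of
\[
d=\{(\sig[s),\sig s)\mid s\in Z_y\}.
\]
If $x\subseteq y$ obeys $d$, then $x^+\subseteq\sig[Z_y]$. Adding the moves of $x^-$ one at a time, Lemma~\ref{lem:race} shows that $x\cup\sig[Z_y]$ is a configuration. So $d$ is a response, and it is prime if $\sig$ is. For $x\subseteq y$, uniqueness in law shows that $Z_y\cap S_x$ is distributed as $Z_x$. So $p$ is a plan.

\subsection*{Interaction of prime strategies}

Let $\sig$ with $v$, and $\tau$ with $v'$, be prime strategies for the two teams. A finite configuration of their pullback is a pair $(z,z')$ with $\sig z=\tau z'$, such that the two causal orders generate a partial order on the common image. In~\cite{Probstrats} it has valuation $v(z)v'(z')$, and the result of the interaction is the image in $A$ of the associated random configuration.

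Let $y=y_1\cup\dots\cup y_m$. Consider the pairs with image $y$ in whose order every $y_i$ is down-closed. The probability that every $y_i$ is the image of a sub-configuration of the interaction is the sum of $v(z)v'(z')$ over these pairs.

Now take $Z_y$ and $Z'_y$ for the two strategies, independently. Each contains at most one event over each move. By receptivity, a negative event of a strategy is uniquely determined by its move and the events over the predecessors of that move, and it exists whenever the move is enabled. So, by induction along an enumeration, all the $y_i$ are reached iff one of the pairs has its positive events in $Z_y$ and $Z'_y$, and this pair is then unique. The probability of this is the same sum. By~\eqref{eq:reach} the two results have the same law.

\subsection*{From plans to strategies}

We use a universal strategy, in the style of the rigid images of~\cite{CC}. A \emph{derivation} is a finite configuration $x$ of $A$ together with a rule for each of its Player moves, with premise included in $x$. We require that $\le$, together with the requirement that premises precede conclusions, generate a partial order on $x$ with a greatest element, the \emph{top}. Let $U$ be the set of derivations. Put $u\le u'$ when $u$ is the restriction of $u'$ to the moves at or below one of its moves. Let $\sig u$ be the top of $u$, and let derivations with the same top be equivalent.

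A finite set $X\subseteq U$ is consistent when $\sig[X]$ is a configuration. In the prime case we also require $\sig$ to be injective on $[X]$. Then $\sig:U\to A$ is an edc strategy, prime in the prime case:
\begin{itemize}
\item Innocence holds because a maximal move of a premise is an Opponent move or lies below the conclusion in $A$.
\item A derivation with negative top is determined by the top and the derivations of its predecessors. This gives non-redundancy, and $\exists$-receptivity at unambiguous configurations.
\item The same fact shows that if $\sig$ is not injective on a down-closed set, it is not injective on its positive part. This gives $+$-consistency.
\end{itemize}

Let $p$ be a plan, prime in the prime case. For a finite configuration $z$ of $U$, let $R(z)$ be the set of rules occurring in it, and put
\[
v(z)=p_{\sig z}\bigl(R(z)\subseteq d\bigr).
\]
Then $v(\emptyset)=1$, and lmc holds by compatibility. Let positive events $u_1,\dots,u_n$ be enabled at $z$, with rules $r_1,\dots,r_n$ for their tops. If $R(z)\subseteq d$ then $\sig z$ obeys $d$. Since $d$ is a response, $z\cup\{u_i\mid r_i\in d\}$ is then a configuration. (In the prime case, two of these events with the same top have the same rule, and so are equal.) By inclusion--exclusion the drop is the probability that $R(z)\subseteq d$ and no $r_i$ is in $d$. So it is nonnegative, and we have a probabilistic strategy.

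Let $d$ have law $p_y$. The derivations in $U_y$ whose rules all lie in $d$ form a configuration, again because $d$ is a response. It contains $g$ with probability $v([g])$, so it has the law of $Z_y$. Let $\hat d$ be the set of rules $(\sig[u),\sig u)$ that it contributes. An enumeration that obeys $\hat d$ obeys $d$, because $\sig[u)$ includes the premise of the rule for the top of $u$. Conversely, given an enumeration that obeys $d$, choose a witnessing rule for each Player move. This yields a derivation of each such move from earlier moves, so the enumeration obeys $\hat d$. Thus $d$ and $\hat d$ reach the same configurations together with any response of Opponent. By~\eqref{eq:reach}, the plan of this strategy yields the same law as $p$ against every $q$. \qed

\end{document}
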